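\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The 46 bounded ratios, by hand]{The 46 bounded ratios of principal minors of $4\times4$ positive definite matrices: a short proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Johnson showed that the ratios of products of principal minors that are bounded on $4\times4$ positive definite matrices form a cone defined by $23$ inequalities, with $46$ extreme rays. Their proof enumerates the rays by computer. We replace the enumeration by four short cases and obtain a self-contained elementary proof. The argument also shows that every bounded ratio with integer exponents is a product of the $46$ generators without fractional powers.
\end{abstract}

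\maketitle

\section{The theorem}

We work over either $\mathbb R$ or $\mathbb C$. Let $N=\{1,2,3,4\}$. The letters $i,j,k,l$ denote the elements of $N$ in an arbitrary order, and we write $ij$ for $\{i,j\}$, and so on. For a positive definite $4\times4$ matrix $A$ and $T\subseteq N$, let $d_T=\det A[T]$ be the principal minor on $T$, with $d_\emptyset=1$.

A \emph{ratio} is a function $\prod_T d_T^{\,e_T}$ of $A$ with real exponents. We choose $e_\emptyset$ so that $\sum_Te_T=0$, and identify the ratio with the vector $e$. The ratio is \emph{bounded} if it has an upper bound independent of $A$. It is \emph{homogeneous} if $\sum_{T\ni i}e_T=0$ for every $i$. Its \emph{complement} $e^*$ is given by $e^*_T=e_{N\setminus T}$.

The \emph{generators} are the $24$ Koteljanskii ratios
\[
[kl|S]=\frac{d_{S\cup kl}\,d_S}{d_{S\cup k}\,d_{S\cup l}}\qquad(S\subseteq ij),
\]
where we abbreviate $[kl|\emptyset]$ to $[kl]$, together with the ratios obtained by permutation and complementation from
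\[
R_1=\frac{d_{124}d_{134}d_{23}d_1d_4}{d_{12}d_{13}d_{14}d_{24}d_{34}},\quad
R_2=\frac{d_N^2d_{23}d_{24}d_{34}d_1d_\emptyset}{d_{123}d_{124}d_{134}d_{234}d_2d_3d_4},\quad
R_3=\frac{d_Nd_{23}d_{24}d_{34}d_1^2d_\emptyset}{d_{234}d_{12}d_{13}d_{14}d_2d_3d_4}.
\]
The ratio $R_1$ has six permutations, one of which is its complement. Each of $R_2,R_2^*,R_3,R_3^*$ has four. So there are $46$ generators.\footnote{The display defining $R_3$ in \cite{HJ} has $123$ in place of $234$. This is a misprint: the factorization given there yields the ratio above, which is also the one used in \cite{SY}.}

For a matrix $M$ with four columns, let $\rho(T)$ be the rank of the columns indexed by $T$, and put
\[
\nu_M(e)=\sum_T\bigl(|T|-\rho(T)\bigr)e_T .
\]
Finally, define $23$ linear \emph{forms} in $e$:
\begin{gather*}
g=e_\emptyset,\qquad h=e_N,\qquad x_i=e_\emptyset+e_i,\qquad y_i=e_N+e_{jkl},\\
w_{ij}=e_\emptyset+e_i+e_j+e_{ij},\qquad
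u=2e_\emptyset+e_1+e_2+e_3+e_4,\qquad p_{ij}=u+e_{ij}.
\end{gather*}

\begin{thm}[Hall and Johnson \cite{HJ}]\label{main}
For a ratio $e$ the following are equivalent.
\begin{enumerate}
\item[(a)] It is bounded.
\item[(b)] It is homogeneous, and $\nu_M(e)\ge0$ for every matrix $M$ with four columns.
\item[(c)] It is homogeneous, and the $23$ forms are nonnegative at $e$.
\item[(d)] It is a product of nonnegative real powers of the $46$ generators.
\end{enumerate}
Moreover, the generators span $46$ distinct extreme rays of the cone of bounded ratios.
\end{thm}

In the notation of \cite{HJ}, the equivalence of (a) and (b) is $\mathcal B_4=\mathcal D_4$, and the $23$ forms are the inner products with the nullity types $\mu_1,\dots,\mu_{23}$.

\subsection*{Previous work}
Johnson and Barrett \cite{JB} settled the $3\times3$ case and showed that $R_1$ is not bounded by $1$. Hall and Johnson proved Theorem~\ref{main} in 2008. They obtained its central step, (c)$\Rightarrow$(d), by computing the extreme rays of an $11$-dimensional cone with custom software and confirming the output with \texttt{lrs}. They then bounded $R_1,R_2,R_3$ by $4$, using an inequality of Fiedler \cite{F}.

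The sharp constants for real matrices were found in 2026. Boege and Bouthat \cite{BB} and Sendov \cite{S} proved $\sup R_1=27/16$, and Sendov and Yuan \cite{SY} proved $R_2,R_3\le1$. These results concern individual generators, not the completeness of the list. On the dual side, Al Ahmadieh, Rinc\'on, Vinzant and Yu \cite{ARVY} described the tropicalized principal minors of positive definite matrices. These are $M^\natural$-concave functions, and Balkanski and Paes Leme \cite{BP} described all such functions on four elements. To extract the generators from those descriptions one would still have to find the facets of a convex hull. I know of no earlier proof of Theorem~\ref{main} that avoids a computer.

\subsection*{What is new}
The main contribution is Lemma~\ref{key}, which gives (c)$\Rightarrow$(d) by hand. The idea is to read the $w_{ij}$ as edge weights on four vertices. The weighted degree of vertex $i$ then splits as $x_i+y_i$, and each generator occupies a single edge, a perfect matching or a star. Comparing sums of the $x_i$ with $g$, and sums of the $y_i$ with $h$, shows which generator can be divided out. Extremality also needs no computer, and we obtain the following strengthening, which appears to be new.

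\begin{thm}\label{integer}
Every bounded ratio with integer exponents is a product of nonnegative integer powers of the $46$ generators.
\end{thm}

Section~\ref{easy} proves the other three implications of Theorem~\ref{main} in full. It uses the test matrices and factorizations of \cite{HJ}, with the ordinary triangle inequality in place of Fiedler's theorem. Only textbook linear algebra is assumed.

\section{The three easy implications}\label{easy}

\subsection*{(a)$\Rightarrow$(b)}
On a positive diagonal matrix, the ratio is a monomial in which $a_{ii}$ has exponent $\sum_{T\ni i}e_T$. So a bounded ratio is homogeneous. Now take $A=M^*M+\eps I$ and let $\eps\downarrow0$. The matrix $(M^*M)[T]$ has exactly $|T|-\rho(T)$ zero eigenvalues, so $d_T\sim c_T\eps^{|T|-\rho(T)}$ with $c_T>0$. The ratio is therefore asymptotic to a positive multiple of $\eps^{\nu_M(e)}$, which forces $\nu_M(e)\ge0$.

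\subsection*{(b)$\Rightarrow$(c)}
If the kernel of $M$ is spanned by one vector with support $N$ or $jkl$, then $\nu_M$ is $h$ or $y_i$, respectively. For the other forms, use homogeneity to write $\nu_M(e)=\sum_T(\rho(N)-\rho(T))e_T$. A single row whose set of zero entries is $\emptyset$, $i$ or $ij$ gives $g$, $x_i$ or $w_{ij}$. Four nonzero vectors in the plane give $u$ if no two are parallel, and $p_{ij}$ if $ij$ is the only parallel pair.

\subsection*{(d)$\Rightarrow$(a)}
Write $A$ as the Gram matrix of vectors $v_1,\dots,v_4$. For $k\notin S$, the quotient $d_{S\cup k}/d_S$ is the squared distance from $v_k$ to the span of $\{v_s:s\in S\}$. It cannot increase when $l$ is added to $S$, so $[kl|S]\le1$.

Let $P_i$ be the orthogonal projection onto the line through $v_i$. In the Frobenius norm,
\[
[ij]=1-\operatorname{tr}(P_iP_j)=\tfrac12\|P_i-P_j\|^2,
\]
so $\sqrt{[23]}\le\sqrt{[12]}+\sqrt{[13]}$. Each of $R_1,R_2,R_3$ is symmetric in the indices $2$ and $3$, so we may assume $[12]\le[13]$. Then $Q=[23]/[13]=d_1d_{23}/(d_2d_{13})$ is at most $4$, and hence so are
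\[
R_1=[14|2]\,[13|4]\,Q,\qquad
R_2=[13|24]\,[24|13]\,[34]\,Q,\qquad
R_3=[13|24]\,[24|1]\,[34]\,Q .
\]
Permutations preserve boundedness. So does complementation: by Jacobi's identity $\det(A^{-1}[T])=d_{N\setminus T}/d_N$, the value of the ratio $e^*$ at $A$ is the value of $e$ at $A^{-1}$. Thus every generator is bounded.

\section{The list of generators is complete}\label{hard}

Let $C$ be the cone of ratios satisfying (c).

\subsection*{Relations among the forms}
A homogeneous ratio satisfies $\sum_T(a-|T\cap S|)e_T=0$ for every number $a$ and every $S\subseteq N$. The choices $(a,S)=(1,kl)$ and $(2,N)$ say that $w_{ij}$ and $u$ take the same values at $e$ and $e^*$. Hence complementation fixes $w_{ij}$ and $u$, and exchanges
\[
g\leftrightarrow h,\qquad x_i\leftrightarrow y_i,\qquad p_{ij}\leftrightarrow p_{kl}.
\]
In particular it preserves $C$. The choice $(a,S)=(2,jkl)$ gives
\begin{equation}\label{deg}
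x_i+y_i=w_{ij}+w_{ik}+w_{il}.
\end{equation}
In the next two lines, the left identity is immediate from the definitions and the right one is its complement:
\begin{align}
x_1+x_2+x_3+x_4&=u+2g, & y_1+y_2+y_3+y_4&=u+2h,\label{sum}\\
w_{ij}+x_k+x_l&=p_{ij}+g, & w_{ij}+y_k+y_l&=p_{kl}+h.\label{pair}
\end{align}
Let $W$ be the sum of the six $w_{ij}$. Summing \eqref{deg} over $i$ and using \eqref{sum} gives
\begin{equation}\label{total}
W=u+g+h.
\end{equation}
For $e\in C$, call $ij$ an \emph{edge} if $w_{ij}>0$. Every nonzero $e\in C$ has an edge. Otherwise \eqref{deg} and \eqref{total} would make all of $g,h,x_i,y_i,w_{ij}$ vanish, and these forms determine $e$.

\subsection*{The forms at the generators}
The following table is read directly from the exponents. A form listed without a value equals $1$, and a form not listed equals $0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l|l|l}
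 & w & x & y & g,\ h & u,\ p\\ \hline
{[kl]} & w_{ij} & x_i,x_j & & g & p_{kl}\\
{[kl|ij]} & w_{ij} & & y_i,y_j & h & p_{ij}\\
{[kl|i]} & w_{ij} & x_i & y_j & & u,\ p_{ij},p_{jk},p_{jl},p_{kl}\\
R_1 & w_{14},w_{23} & x_1,x_4 & y_2,y_3 & & u=2,\ p_{23}=3,\ \text{all other }p\\
R_2 & w_{12},w_{13},w_{14} & x_1=2 & y_1,y_2,y_3,y_4 & g,\ h=2 & p_{23},p_{24},p_{34}\\
R_3 & w_{12},w_{13},w_{14} & x_1=3 & y_2,y_3,y_4 & g,\ h & u,\ p_{23}=p_{24}=p_{34}=2
\end{array}
\]
The \emph{support} of $e\in C$ is the set of forms that are positive at $e$. A generator \emph{fits} $e$ if its support is contained in that of $e$.

\begin{lem}\label{key}
For every nonzero $e\in C$, some generator fits $e$.
\end{lem}

\begin{proof}
All forms are evaluated at $e$. We are free to permute the indices and to replace $e$ by $e^*$.

\smallskip\noindent
\emph{Case 1: some three of the $x_i$ sum to less than $g$.}
Say $\delta=g-x_2-x_3-x_4>0$. Then $g\ge\delta$, and for $\{j,k,l\}=\{2,3,4\}$ we get in turn
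\begin{align*}
w_{1j}&\ge g-x_k-x_l=x_j+\delta &&\text{by \eqref{pair}},\\
y_j&\ge w_{1j}-x_j\ge\delta &&\text{by \eqref{deg}},\\
x_1&=u+g+\delta &&\text{by \eqref{sum}},\\
p_{kl}&\ge x_1-g=u+\delta &&\text{by \eqref{pair}},\\
h&\ge x_1+y_1-u-g=y_1+\delta &&\text{by \eqref{deg} and \eqref{total}}.
\end{align*}
Summing the first line over $j$ gives $x_1+y_1\ge g+2\delta$, that is, $u+y_1\ge\delta$. So either $y_1>0$ and $R_2$ fits, or $u>0$ and $R_3$ fits.

\smallskip\noindent
\emph{Case 2: some two of the $x_i$, but no three, sum to less than $g$.}
Say $x_3+x_4<g$. Then $g,x_1,x_2>0$, and $x_1+x_2>g$ by \eqref{sum}. Now \eqref{pair} gives $w_{12}>0$ and $p_{34}>0$. So $[34]$ fits.

\smallskip
By these two cases and their complements, we may assume from now on that
\begin{equation}\label{big}
x_k+x_l\ge g\quad\text{and}\quad y_k+y_l\ge h\qquad\text{for every pair }kl.
\end{equation}

\noindent
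\emph{Case 3: $g>0$ and $h>0$.}
By \eqref{big}, at most one $x_i$ and at most one $y_i$ vanish. Choose $i$ with $x_i,y_i>0$. By \eqref{deg} there is an edge $ij$, and $x_j>0$ or $y_j>0$. By \eqref{pair} and \eqref{big}, both $p_{ij}$ and $p_{kl}$ are at least $w_{ij}>0$. So $[kl]$ or $[kl|ij]$ fits.

\smallskip\noindent
\emph{Case 4: $g=0$ or $h=0$.}
By complementation, assume $g=0$. We use only generators that also have $g=0$. On the hyperplane $g=0$, identities \eqref{sum} and \eqref{pair} express $u$ and each $p_{ij}$ as a sum of $w$'s and $x$'s. So we may ignore the last column of the table.

If some edge $ij$ has $x_i>0$ and $y_j>0$, then $[kl|i]$ fits. Suppose there is no such edge. Since $x+y>0$ at each end of an edge, every edge is then either an \emph{$x$-edge}, with $x>0=y$ at both ends, or a \emph{$y$-edge}, with $y>0=x$ at both ends.

Edges of different kinds are disjoint. So if both kinds occur, we may take $14$ to be an $x$-edge and $23$ a $y$-edge, and $R_1$ fits. If only one kind occurs, then by \eqref{deg} exactly one of $\sum x_i$ and $\sum y_i$ is nonzero. By \eqref{sum}, $\sum y_i-\sum x_i=2h\ge0$. Hence the edges are $y$-edges and $h>0$, so $[kl|ij]$ fits for any edge $ij$.
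\end{proof}

\subsection*{(c)$\Rightarrow$(d)}
We subtract generators one at a time, as in the usual proof of Birkhoff's theorem on doubly stochastic matrices. Let $e\in C$ be nonzero and let $r$ be a generator that fits it. Let $t>0$ be the minimum of $\lambda(e)/\lambda(r)$ over the forms $\lambda$ in the support of $r$. Then $e-tr$ lies in $C$ and has smaller support than $e$. By induction on the size of the support, $e$ is a nonnegative linear combination of generators. This is (d).

\section{Extremality and integer exponents}

\begin{proof}[End of the proof of Theorem~\ref{main}]
If a generator $r$ is a positive combination of generators, then each of them fits $r$. So it suffices to see from the table that no generator fits a different one.

The $22$ generators coming from $R_1,R_2,R_3$ have distinct supports of size $13$, and the Koteljanskii ratios have smaller supports. So none of these $22$ fits another generator. A Koteljanskii ratio has exactly three of the forms $w,x,y$ in its support and is determined by them, so it fits no other Koteljanskii ratio. It does not fit $R_1$, which has $g=h=0$ and no edge $ij$ with $x_i,y_j>0$. Finally, the edges of $R_2$ and $R_3$ are the pairs $1j$, and both ratios have $x_j=p_{1j}=0$. But each of the four Koteljanskii ratios with edge $1j$ has $x_j>0$ or $p_{1j}>0$. Permutation and complementation cover the remaining generators.
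\end{proof}

\begin{proof}[Proof of Theorem~\ref{integer}]
Let $e\in C$ be nonzero and integral, so that each form in its support is at least $1$. We claim that the generator $r$ found in Lemma~\ref{key} satisfies $\lambda(r)\le\lambda(e)$ for all $23$ forms $\lambda$. Only the table entries larger than $1$ need checking.

The ratio $R_1$ is used only in Case~4, where $u$ and the $p_{ij}$ are sums of $w$'s and $x$'s, so their inequalities follow from the others. The ratios $R_2$ and $R_3$ are used only in Case~1, where now $g\ge\delta\ge1$. If $y_1\ge1$, the bounds displayed there give $x_1\ge2$ and $h\ge2$, as $R_2$ requires. If $u\ge1$, they give $x_1\ge3$ and $p_{kl}\ge2$, as $R_3$ requires.

Thus $e-r$ is an integral element of $C$ with a smaller value of $W$. Induction on $W$ finishes the proof.
\end{proof}

For completeness, we verify that a generator can exceed $1$, as first shown in \cite{JB}. The following matrix is of the type used by Shadbakht and Hassibi \cite{SH}:
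\[
A=\begin{pmatrix}4&1&1&1\\1&1&0&1\\1&0&1&1\\1&1&1&4\end{pmatrix},
\qquad
R_1(A)=\frac{9\cdot9\cdot1\cdot4\cdot4}{3\cdot3\cdot15\cdot3\cdot3}=\frac{16}{15}.
\]
It is positive definite because its principal submatrix on $\{2,3\}$ is the identity, with Schur complement $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$.

\end{document}
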